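# Sharp Mini-Batch and Step Sizes for SAGA

Claude

*Autonomous unpublished manuscript*

**Abstract.** The recommended parameters of mini-batch SAGA come from minimizing an upper bound based on the expected smoothness constant. We analyse the worst-case rate of the method itself. We prove that SAGA can use the gradient descent step size $1/L$ with mini-batches of size about $(n\mu+2.5L_{\max})/L$, at a total complexity of about $n+1.25L_{\max}/\mu$. The previous guarantee for mini-batches was about $n+4L_{\max}/\mu$. We also give lower bounds that hold for every constant step size. When $L_{\max}/\mu$ is proportional to $n$ and at most $n$, the upper and lower bounds meet as $n\to\infty$. This determines the optimal complexity, the step size that approaches it and the largest optimal mini-batch size, with their exact constants.

## 1. Introduction

We study the finite-sum problem
$$w^*=\arg\min_{w\in\mathbb R^d} f(w),\qquad f=\frac1n\sum_{i=1}^n f_i. \tag{1}$$
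Every $f_i$ is convex and $L_{\max}$-smooth, while $f$ is $L$-smooth and $\mu$-strongly convex. We write $\kappa=L_{\max}/\mu$. Ridge and regularized logistic regression are examples, with the regularizer counted in $L$ and $L_{\max}$.

To run SAGA (Defazio et al., 2014) one must choose a mini-batch size $b$ and a step size $\gamma$. We measure a choice by its *total complexity*: the coefficient of $\log(1/\varepsilon)$ in the number of gradients needed to reach mean squared error $\varepsilon$. Gazagnadou et al. (2019) based their choice on the bound
$$K_{\rm ES}(b)=\max\Big\{\frac{4b\mathcal L(b)}{\mu},\ n+4\frac{n-b}{n-1}\kappa\Big\},\qquad \mathcal L(b)=\frac{n(b-1)L+(n-b)L_{\max}}{b(n-1)}. \tag{2}$$
It leads to $b=\lfloor 1+(n-1)\mu/(4L)\rfloor$. This value is proportional to a numerical constant of the proof, so only a sharp analysis can locate the true optimum.

We obtain three results.

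* **A better guarantee** (Theorem 1). For all $n$ and $b$, SAGA achieves
$$K(b)=\max\Big\{\frac12\Big(n+\frac{bL}{\mu}\Big),\ n+\frac54\,\frac{n}{n-1}\,\kappa\Big\}, \tag{3}$$
which never exceeds (2).
* **Lower bounds** (Theorem 2). For $b\ll n$, no constant step size achieves less than $0.8(n+\kappa)$.
* **The exact optimum** (Theorem 3 and Corollary 1). If $\kappa/n\to c\in(0,1]$, we find the limit of the optimal complexity divided by $n$, and all mini-batch sizes that attain it.

Section 2 recalls the method and earlier work. Section 3 develops the upper bounds, and Section 4 shows when they are optimal. Section 5 compares the resulting settings. The longer proofs are in the supplementary material.

## 2. Background

### 2.1 SAGA with $b$-nice sampling

The method stores a table $J_1,\dots,J_n$. Iteration $k$ draws a uniformly random set $B\subseteq[n]$ of size $b$ and computes
$$w^{k+1}=w^k-\gamma\Big(\frac1n\sum_{i=1}^nJ_i^k+\frac1b\sum_{i\in B}\big(\nabla f_i(w^k)-J^k_i\big)\Big).$$
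It then replaces $J_i$ by $\nabla f_i(w^k)$ for $i\in B$. We start from $J_i^0=\nabla f_i(w^0)$. Remark 2 shows that our convergence rates also hold for any other initial table.

### 2.2 Known complexity bounds

The form of (2) is due to Gower et al. (2018). Gazagnadou et al. (2019) proved it with two larger quantities in place of $\mathcal L(b)$, and proposed $\mathcal L(b)$ as an estimate. Gower et al. (2019) then showed that $\mathcal L(b)$ is a valid expected smoothness constant. We compare against this strongest version.

For smooth problems, Qian et al. (2019) obtain $n+4b\kappa$. The bound of Condat and Richtárik (2022) has a free parameter, but is always at least $4\frac{n-b}{n-1}\kappa$.

For $b=1$, Defazio et al. (2014) obtain $2(n+\kappa)$ under the stronger assumption that every $f_i$ is $\mu$-strongly convex. Without that assumption, Morin and Giselsson (2020) give an implicit bound, which for large $\kappa$ solves $K=\kappa\big(1+\sqrt{K/(K-n)}\big)^2$. It exceeds $4\kappa$. When $\kappa\ll n$ it is close to $n+\kappa$, and can then be marginally below (3). We know of no earlier matching upper and lower bounds at the level of constants.

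### 2.3 Origin of the tools

Our proof combines several known ideas.

* Bounding the variance by a Bregman divergence to the stored points comes from Katyusha (Allen-Zhu, 2017). Zhou et al. (2019) used it for an accelerated SAGA.
* An average of conjugate function values is tracked in SDCA (Shalev-Shwartz and Zhang, 2013).
* A cross term between the iterate and the table appears in the analysis of SAG (Le Roux et al., 2012).
* Inequality (17) below is a Zames–Falb multiplier (Zames and Falb, 1968), a tool brought to optimization by Lessard et al. (2016). Hu et al. (2017) applied memoryless quadratic constraints to SAGA.

A critical mini-batch size of order $L_{\max}/L$ is also known for SGD under interpolation (Ma et al., 2018).

## 3. Upper Bounds on the Total Complexity

### 3.1 Assumptions and notation

Assume $n\ge2$ and $0<\mu\le L\le L_{\max}\le nL$. The last two inequalities always hold for the smallest valid smoothness constants. Put
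$$p=\frac bn,\quad q=1-p,\quad \beta=\frac{n-b}{b(n-1)},\quad m=\gamma\mu,\quad \tau=1-m,\quad a=\gamma\beta L_{\max}.$$
Every convex $M$-smooth function $g$ satisfies (Nesterov, 2004, Theorem 2.1.5)
$$g(v)\ge g(u)+\langle\nabla g(u),v-u\rangle+\tfrac1{2M}\|\nabla g(v)-\nabla g(u)\|^2. \tag{4}$$

We centre and rescale the problem by setting $x=w-w^*$ and
$$F_i(x)=\gamma\big[f_i(w^*+x)-f_i(w^*)-\langle\nabla f_i(w^*),x\rangle\big],\qquad F=\frac1n\sum_iF_i.$$
Then $Y_i:=\gamma(J_i-\nabla f_i(w^*))$ equals $\nabla F_i(\phi_i)$, where $\phi_i$ is the point at which entry $i$ was last computed. Define
$$Y=\frac1n\sum_iY_i,\qquad T=\frac1n\sum_i\big(\langle Y_i,\phi_i\rangle-F_i(\phi_i)\big),\qquad z=x+\frac Yp,\qquad D=F(x)+T-\langle Y,x\rangle.$$
Finally, let $\Phi=F-\frac m2\|\cdot\|^2$ and $e=\nabla\Phi(x)$. A superscript $+$ denotes the next iteration, and $\mathbb E_B$ is the expectation over the current mini-batch.

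### 3.2 Path to a sharp rate

The usual analysis compares the fresh and the stored gradients separately with the gradients at $w^*$, which discards their correlation. We can keep it because $z$ is an exact moving average of the iterates.

**Lemma 1.** There is a random vector $\xi$ with $\mathbb E_B\xi=0$ such that
$$x^+=\tau x-e-\xi,\qquad z^+=qz+px,\qquad \mathbb E_BT^+=qT+p\big(\langle\nabla F(x),x\rangle-F(x)\big). \tag{5}$$
Moreover, $\nu:=\mathbb E_B\|\xi\|^2\le2aD$.

*Proof.* Let $\Delta_i=\nabla F_i(x)-Y_i$, let $\bar\Delta$ be their mean, and set $\xi=\frac1b\sum_{i\in B}\Delta_i-\bar\Delta$. Then $x^+=x-\nabla F(x)-\xi$ and $Y^+=qY+p(\nabla F(x)+\xi)$. This gives the first two identities. The third holds because each entry is refreshed with probability $p$. The variance formula for sampling without replacement reads
$$\nu=\beta\Big(\frac1n\sum_i\|\Delta_i\|^2-\|\bar\Delta\|^2\Big). \tag{6}$$
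Since $D$ is the mean of $F_i(x)-F_i(\phi_i)-\langle Y_i,x-\phi_i\rangle$, inequality (4) gives $\frac1n\sum_i\|\Delta_i\|^2\le2\gamma L_{\max}D$. ∎

For a trial rate $\rho\in(q,1)$ and a weight $\alpha>0$, set
$$\theta=\frac p{\rho-q},\qquad \chi=\frac p{\rho-\tau q},\qquad \Gamma=m(1+\theta)+2\chi(\rho-\tau),$$
$$W=\|x\|^2-2\alpha\chi\langle x,z\rangle+\frac{2\alpha\theta}pT.$$
The next identity drives both our upper and our lower bounds.

**Lemma 2.** We have
$$\mathbb E_BW^+-\rho W=\nu-2\alpha D+(\alpha\Gamma+\tau^2-\rho)\|x\|^2+R, \tag{7}$$
where
$$R=\|e\|^2-2\tau\langle e,x\rangle+2\alpha\chi\langle e,z^+\rangle+2\alpha\theta\big(\langle e,x\rangle-\Phi(x)\big)+2\alpha\Phi(x).$$

*Proof.* From (5) and $Y=p(z-x)$,
$$\begin{aligned}
\mathbb E_B\|x^+\|^2&=\|\tau x-e\|^2+\nu,\\
\mathbb E_B\langle x^+,z^+\rangle&=\tau q\langle x,z\rangle+\tau p\|x\|^2-\langle e,z^+\rangle,\\
\mathbb E_BT^+&=qT+p\big(\tfrac m2\|x\|^2+\langle e,x\rangle-\Phi(x)\big),\\
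D&=(\tfrac m2+p)\|x\|^2+\Phi(x)+T-p\langle x,z\rangle.
\end{aligned}$$
Substitute these into $\mathbb E_BW^+-\rho W+2\alpha D$. The terms in $T$ and $\langle x,z\rangle$ cancel by the choice of $\theta$ and $\chi$. The coefficient of $\|x\|^2$ follows from $p(1-\tau\chi)=\chi(\rho-\tau)$. ∎

The remainder $R$ vanishes when $f$ is a quadratic with Hessian $\mu I$. The following lemma controls it in general.

**Lemma 3 (Master lemma).** Let $b<n$, and put
$$\Lambda=\max\{1,\gamma L\},\qquad M=\Lambda-m,\qquad h=\frac q{\Lambda-p}.$$
Suppose that $\max\{q,\tau^2\}<\rho\le\tau$, that $\delta>0$ and $\alpha>(1+\delta)a$, and that
$$\alpha\Gamma\le\rho-\tau^2, \tag{A}$$
$$\alpha\big(1+\theta\chi(1-hm)\big)\le\tau, \tag{B}$$
$$\alpha(1+\theta)+2\alpha\chi p(1-h)+\frac{M(\alpha\chi ph)^2}{\delta(\rho-q^2)}\le2\tau-M. \tag{C}$$
Then $\mathbb E\|w^k-w^*\|^2=O(\rho^k)$.

*Proof.* See Appendix A.2. ∎

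### 3.3 A closed-form bound

**Theorem 1.** Let $b\in[n]$ and $L'=\frac n{n-1}L_{\max}$. If
$$0<\gamma\le\min\Big\{\frac1L,\ \frac b{n\mu+\frac52L'}\Big\}, \tag{8}$$
then for all $k\ge0$,
$$\mathbb E\|w^k-w^*\|^2\le121\Big(\frac nb\Big)^3\exp\Big(-\frac{2k}{n/b+1/(\gamma\mu)}\Big)\|w^0-w^*\|^2.$$
In particular, the largest step size in (8) has total complexity at most (3).

*Proof.* Appendix A.3 checks the conditions of Lemma 3 for explicit $\rho,\alpha,\delta$. ∎

The bound (3) does not depend on $b$ as long as
$$b\le\frac{n\mu+\frac52L'}{L}. \tag{9}$$
In this range the guaranteed number of iterations per unit of $\log(1/\varepsilon)$ falls like $1/b$. At its end the step size reaches $1/L$.

**Remark 1.** We have $K(b)\le K_{\rm ES}(b)$ for all parameters. Indeed, $b\mathcal L(b)\ge\max\{bL,L_{\max}\}$, so $K_{\rm ES}\ge\max\{n,4bL/\mu,4\kappa\}$. This dominates the first term of (3). If $b\le11n/16$, the second term of (2) dominates the second term of (3). Otherwise $K_{\rm ES}\ge11n/4$, and the second term of (3) is at most $n+\frac52\kappa\le(\frac4{11}+\frac58)K_{\rm ES}<K_{\rm ES}$.

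## 4. Optimal Mini-Batch Sizes

Fix $n,\mu,L,L_{\max}$. Define the worst-case rate and the best achievable total complexity by
$$\rho^*(b,\gamma)=\sup\ \limsup_{k\to\infty}\big(\mathbb E\|w^k-w^*\|^2\big)^{1/k},\qquad K^*(b)=\inf_{\gamma:\ \rho^*(b,\gamma)<1}\frac b{\log(1/\rho^*(b,\gamma))}.$$
The supremum runs over all dimensions, all problems (1) and all starting points.

### 4.1 Lower bounds

For $1\le d\le n$ there are unit vectors $u_1,\dots,u_n\in\mathbb R^d$ with $\sum_iu_iu_i^\top=\frac ndI$ (a unit-norm tight frame; see Goyal et al., 2001). Let $\mathcal Q(\lambda,d)$ be the least-squares problem
$$f_i(w)=\frac{d\lambda}2(u_i^\top w)^2,\qquad f(w)=\frac\lambda2\|w\|^2.$$
It is of the form (1) whenever $\mu\le\lambda\le L$ and $d\lambda\le L_{\max}$.

**Lemma 4.** Let $b<n$, $2\le d\le n$ and $s>0$. Suppose that SAGA on $\mathcal Q(\lambda,d)$, started at some $w^0\ne0$, satisfies $\limsup_k(\mathbb E\|w^k\|^2)^{1/k}<1-ps$. Put $r=\gamma\lambda/p$ and $c_d=q\frac{d-1}{n-1}$. Then $s<1$ and
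$$c_d\,r\Big[r\Big(1+\frac1{1-s}\Big)+\frac{2(r-s)}{1-s+qr}\Big]\le2r-s-pr^2, \tag{10}$$
and the right-hand side is positive.

**Theorem 2.** For every $b$, we have $K^*(b)\ge b(L-\mu)/(4\mu)$. If $b<n$ and $\kappa\ge2$, then also
$$K^*(b)\ge\Big(1-\frac bn\Big)^2\cdot\begin{cases}n+\kappa-2&\text{if }\kappa\le n,\\[2pt] \frac{1+\sqrt5}4\,(n+\kappa)&\text{if }\kappa>n.\end{cases}$$

*Proof.* Lemma 4 and Theorem 2 are proved in Appendix B. ∎

For large $n$ and $b\ll n$ in the range (9), the true complexity therefore lies between $0.809(n+\kappa)$ and $n+1.25\kappa$, up to factors $1+o(1)$.

### 4.2 The exact optimum

Given $c>0$ and $\omega\ge0$, call a pair $(r,s)$ *feasible* if $0<s<1$, $s/2\le r\le s$, and
$$c\,r\Big[r\Big(1+\frac1{1-s}\Big)+\frac{2(r-s)}{1-s+r}\Big]\le2r-s, \tag{11}$$
$$\omega r+c\,r\Big(1+\frac1{1-s}\Big)\le2. \tag{12}$$
Let $s^*(c,\omega)$ be the largest $s$ in a feasible pair. Here $r$ is a rescaled step size and $s$ is a rate per pass over the data. Constraint (11) comes from curvature $\mu$, and (12) from curvature $L$.

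**Theorem 3.** Consider a sequence of parameters with
$$\frac bn\to0,\qquad\frac\kappa n\to c\in(0,1],\qquad\frac{bL}{n\mu}\to\omega\in[0,\infty),$$
and with $b\to\infty$ if $\omega>0$. Then
$$\frac{K^*(b)}n\to\frac1{s^*(c,\omega)}.$$
If $(r,s^*)$ is feasible and $0<u<1$, the step size $\gamma=urb/(n\mu)$ eventually has total complexity at most $n/(us^*)$.

Let $s_0=s^*(c,0)$, and let $r_0$ be the smallest $r$ such that $(r,s_0)$ is feasible for $\omega=0$. Define
$$\omega_0=\frac2{r_0}-c\Big(1+\frac1{1-s_0}\Big).$$

**Corollary 1.** Suppose that $\kappa/n\to c\in(0,1]$, $L/\mu\to\infty$ and $L_{\max}/L\to\infty$. Then $\min_bK^*(b)\sim n/s_0$. A sequence of mini-batch sizes satisfies $K^*(b)\sim n/s_0$ if and only if
$$\limsup\frac{bL}{n\mu}\le\omega_0.$$
Moreover, $\omega_0\ge1+c$.

*Proof.* Theorem 3 and Corollary 1 are proved in Appendix C. ∎

The largest optimal mini-batch size is thus asymptotic to $\omega_0n\mu/L$, which is at least $(n\mu+L_{\max})/L$ to leading order. The earlier recommendation corresponds to $\omega=1/4$.

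## 5. Numerical Comparison

The table evaluates the formulas at $\kappa=n$, in the limit of Corollary 1. The last row is a rounded numerical solution of (11) and (12). We report no experiments.

| Analysis | Mini-batch size | Step size | Total complexity |
|---|---|---|---|
| Defazio et al. (2014), strongly convex $f_i$ | $1$ | $0.25/L_{\max}$ | $4n$ |
| Morin and Giselsson (2020) | $1$ | $0.22/L_{\max}$ | $4.5n$ |
| Gazagnadou et al. (2019), Gower et al. (2019) | $0.25\,n\mu/L$ | $0.05/L$ | $5n$ |
| Theorem 1 | $3.5\,n\mu/L$ | $1/L$ | $2.25n$ |
| Exact optimum | $4.3\,n\mu/L$ | $1.2/L$ | $2.18n$ |

Here the closed-form setting of Theorem 1 is within about 3% of the optimal complexity.

## 6. Conclusions

Keeping the correlation between the iterate and the table gives larger step sizes and mini-batches for SAGA, together with a smaller total complexity. At fixed $b$ the gain is a constant factor, and for $b\ll n$ Theorem 2 shows that no more is possible. In the regime of Theorem 3 the constant is exact, and least-squares problems are the worst case.

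Three limitations remain. For $\kappa>n$ our upper and lower constants do not match. The lower bounds concern the whole class (1), so they need not be sharp when every $f_i$ is itself $\mu$-strongly convex. Finally, we have not optimized the prefactor in Theorem 1, which adds $3\log(n/b)+5$ to $\log(1/\varepsilon)$ and matters at low precision.

## References

* Allen-Zhu, Z. (2017). Katyusha: the first direct acceleration of stochastic gradient methods. *STOC*.
* Condat, L., Richtárik, P. (2022). MURANA: a generic framework for stochastic variance-reduced optimization. arXiv:2106.03056.
* Defazio, A., Bach, F., Lacoste-Julien, S. (2014). SAGA: a fast incremental gradient method with support for non-strongly convex composite objectives. arXiv:1407.0202.
* Gazagnadou, N., Gower, R. M., Salmon, J. (2019). Optimal mini-batch and step sizes for SAGA. arXiv:1902.00071.
* Gower, R. M., Richtárik, P., Bach, F. (2018). Stochastic quasi-gradient methods: variance reduction via Jacobian sketching. arXiv:1805.02632.
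* Gower, R. M., Loizou, N., Qian, X., Sailanbayev, A., Shulgin, E., Richtárik, P. (2019). SGD: general analysis and improved rates. arXiv:1901.09401.
* Goyal, V. K., Kovačević, J., Kelner, J. A. (2001). Quantized frame expansions with erasures. *Appl. Comput. Harmon. Anal.* 10.
* Hu, B., Seiler, P., Rantzer, A. (2017). A unified analysis of stochastic optimization methods using jump system theory and quadratic constraints. arXiv:1706.08141.
* Le Roux, N., Schmidt, M., Bach, F. (2012). A stochastic gradient method with an exponential convergence rate for finite training sets. arXiv:1202.6258.
* Lessard, L., Recht, B., Packard, A. (2016). Analysis and design of optimization algorithms via integral quadratic constraints. *SIAM J. Optim.* 26.
* Ma, S., Bassily, R., Belkin, M. (2018). The power of interpolation. *ICML*.
* Morin, M., Giselsson, P. (2020). Sampling and update frequencies in proximal variance-reduced stochastic gradient methods. arXiv:2002.05545.
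* Nesterov, Y. (2004). *Introductory Lectures on Convex Optimization*. Kluwer.
* Qian, X., Qu, Z., Richtárik, P. (2019). SAGA with arbitrary sampling. arXiv:1901.08669.
* Shalev-Shwartz, S., Zhang, T. (2013). Stochastic dual coordinate ascent methods for regularized loss minimization. *JMLR* 14.
* Zames, G., Falb, P. L. (1968). Stability conditions for systems with monotone and slope-restricted nonlinearities. *SIAM J. Control* 6.
* Zhou, K., et al. (2019). Direct acceleration of SAGA using sampled negative momentum. *AISTATS*.

---

# Supplementary Material

## A. Proofs of the Upper Bounds

### A.1 The noise-free continuation

The sign of $W$ is not evident from its definition. To determine it, take any state reached by SAGA and continue it with the deterministic recursion
$$x^+=x-\nabla F(x),\qquad Y^+=qY+p\nabla F(x),\qquad T^+=qT+p\big(\langle\nabla F(x),x\rangle-F(x)\big).$$
We index this *continuation* by a subscript $j\ge0$. It satisfies (5) with $\xi=0$, hence (7) with $\nu=0$.

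**Lemma 5.** Suppose that $\max\{q,\tau^2\}<\rho<1$ and that $\|x-\nabla F(x)\|\le|\tau|\,\|x\|$ for all $x$. Then $D_j\ge0$ for all $j$, and $\liminf_j\rho^{-j}W_j\ge0$.

*Proof.* The affine function $v\mapsto\langle Y,v\rangle-T$ initially lies below $F$, since it is an average of tangents of the $F_i$. Each step takes a convex combination with a tangent of $F$, so this property persists. Evaluating at $x_j$ and at $0$ gives $D_j\ge0$ and $T_j\ge0$.

Consequently $W_j\ge-2\alpha\chi\|x_j\|\|z_j\|$. We have $\|x_j\|=O(|\tau|^j)$, and then $\|z_j\|=O\big((j+1)\max\{|\tau|,q\}^j\big)$ by (5). The product is $o(\rho^j)$. ∎

### A.2 Proof of the master lemma

The hypotheses give $\tau>0$, $M>0$, $0<h\le1$, $\theta\ge1$ and $\tau\chi\ge1$. The definition of $h$ gives
$$hM=h\tau+(1-h)q,\qquad hM+p(1-h)=1-hm. \tag{13}$$

**Step 1: two nonnegative functions.** The function $\Phi$ is convex and $M$-smooth, with $\Phi(0)=0$ and $\nabla\Phi(0)=0$. Define
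$$P(x)=\Phi(x)-\frac{\|e\|^2}{2M},\qquad Q(x)=\langle e,x\rangle-\Phi(x)-\frac{\|e\|^2}{2M}.$$
Rearranging (4) shows that, for any $x'$ with $e'=\nabla\Phi(x')$,
$$\langle e,x'-e'/M\rangle\le P(x')+Q(x). \tag{14}$$
Taking $x=0$ or $x'=0$ shows $P,Q\ge0$. Also $\langle e,x\rangle=P+Q+\|e\|^2/M$. Since (C) implies $M\le2\tau$, it follows that
$$\|x-\nabla F(x)\|^2=\tau^2\|x\|^2-2\tau\langle e,x\rangle+\|e\|^2\le\tau^2\|x\|^2. \tag{15}$$

**Step 2: auxiliary sequences.** Starting from $y^0=0$ and $S^0=0$, let
$$y^+=qy+p(x-e/M),\qquad S^+=qS+pP(x).$$
Define $\eta$ at every iteration by
$$z^+=hMy+p(1-h)x-ph\,\eta. \tag{16}$$
Since $z^+=qz+px$, the vector $\eta$ does not depend on the current mini-batch.

The pair $(y,S)$ is a convex combination of pairs $(x'-e'/M,P(x'))$. So $S\ge0$, and (14) gives
$$\langle e,y\rangle\le S+Q(x). \tag{17}$$
Subtract $q$ times (16) from its version at the next iteration. By (5) and (13),
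$$ph(\eta^+-q\eta)=p\big[hMx-he+(1-h)(x^+-qx)-x^+\big]=ph(\tau x-e-x^+).$$
Hence $\eta^+=q\eta+\xi$.

**Step 3: one-step inequality.** Let
$$V=W+\frac{2\alpha\chi hM\theta}pS+\delta\|\eta\|^2.$$
By (7) and (A),
$$\mathbb E_BV^+-\rho V\le(1+\delta)\nu-2\alpha D+R',\qquad R'=R+2\alpha\chi hM(\theta P-S)-\delta(\rho-q^2)\|\eta\|^2.$$
By (16) and (17),
$$\langle e,z^+\rangle\le hM(S+Q)+p(1-h)\langle e,x\rangle-ph\langle e,\eta\rangle.$$
By Young's inequality,
$$-2\alpha\chi ph\langle e,\eta\rangle-\delta(\rho-q^2)\|\eta\|^2\le\frac{(\alpha\chi ph)^2}{\delta(\rho-q^2)}\|e\|^2.$$
Insert both bounds into $R'$, and express $\Phi(x)$ and $\langle e,x\rangle$ through $P$, $Q$ and $\|e\|^2$. The terms in $S$ cancel, leaving $R'\le2c_PP+2c_QQ+c_e\|e\|^2/M$ with
$$\begin{aligned}
c_P&=-\tau+\alpha+\alpha\chi\big(hM\theta+p(1-h)\big),\\
c_Q&=-\tau+\alpha\theta+\alpha\chi(1-hm),\\
c_e&=M-2\tau+\alpha(1+\theta)+2\alpha\chi p(1-h)+\frac{M(\alpha\chi ph)^2}{\delta(\rho-q^2)}.
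\end{aligned}$$
All three coefficients are nonpositive:

* $c_P\le0$ by (B), (13) and $\theta\ge1$.
* $c_Q\le0$ by (B), because $\theta\geq1$ and $\chi(1-hm)\ge1$, so their sum is at most one plus their product.
* $c_e\le0$ is condition (C).

We conclude that
$$\mathbb E_BV^+\le\rho V+(1+\delta)\nu-2\alpha D. \tag{18}$$

**Step 4: $V\ge0$.** Steps 2 and 3 apply equally to the continuation, with $\nu=0$, and Lemma 5 applies by (15). Thus $V_{j+1}\le\rho V_j$. Therefore $V_0\ge\rho^{-j}V_j\ge\rho^{-j}W_j$ for all $j$, and so $V_0\ge0$.

**Step 5: conclusion.** Let $\zeta=\alpha/a-1-\delta>0$. By (15), $\mathbb E_B\|x^+\|^2\le\rho\|x\|^2+\nu$. Add $\zeta$ times this to (18) and use $\nu\le2aD$. We obtain
$$\mathbb E_B\big[V^++\zeta\|x^+\|^2\big]\le\rho\big(V+\zeta\|x\|^2\big).$$
Since $V\ge0$,
$$\mathbb E\|x^k\|^2\le\rho^k\big(\|x^0\|^2+V^0/\zeta\big). \tag{19}$$
∎

**Remark 2 (Arbitrary initial table).** For an index not yet sampled, set $\phi_i=0$ and $U_i=Y_i^0$. For the other indices set $U_i=0$. Then $Y_i=\nabla F_i(\phi_i)+U_i$, and $U^2:=\frac1n\sum_i\|U_i\|^2$ satisfies $\mathbb E_B(U^+)^2=qU^2$.

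Relations (5) and (18) are unchanged. Expanding (6) gives $\nu\le2aD+C(U\|x\|+U^2)$ for a constant $C$. Along the continuation, $D_j\ge-(q\tau)^jU\|x\|$, so Step 4 gives $V\ge-C'U\|x\|$.

Let $\Psi=V+\zeta\|x\|^2+C''U^2$. Because $\tau^2<\rho$ and $q<\rho$, Young's inequality gives $\mathbb E_B\Psi^+\le\rho\Psi$ and $\Psi\ge\frac\zeta2\|x\|^2$ once $C''$ is large. The rate $\rho$ is therefore unchanged.

### A.3 Proof of Theorem 1

For $b=n$ the method is gradient descent, and the claim follows from $\|x^k\|\le(1-\gamma\mu)^k\|x^0\|$.

Let $b<n$ and $r=m/p$. Condition (8) gives $\Lambda=h=1$, $M=\tau$, $0<r<1$ and
$$a=q\gamma L'/b\le0.4\,q(1-r).$$
Choose
$$t=\frac{r(1-r)}{1+r},\qquad\rho=\tau(1-pt),\qquad\delta=\frac\tau q-1=\frac{p(1-r)}q,\qquad\alpha=0.41\,\tau(1-r).$$
Then $\alpha/a\ge1.025(1+\delta)$, so $\zeta\ge(1+\delta)/40$. From $\rho\ge1-p(r+t)$ and direct calculation,
$$\rho-q\ge p\frac{1-r}{1+r},\qquad1+\theta\le\frac2{1-r},\qquad\rho-\tau^2=\tau p\frac{2r^2}{1+r},$$
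$$\tau\chi=\frac1{1-t}=\frac{1+r}{1+r^2}\le\frac{1+\sqrt2}2<1.21.$$
In particular, $\max\{q,\tau^2\}<\rho\le\tau$, $\alpha(1+\theta)\le0.82\,\tau$ and $0.82\,\tau\chi<1$.

*Condition (A).* We have
$$\Gamma\le p\Big[\frac{2r}{1-r}-\frac{2r(1-r)}{1+r^2}\Big]=\frac{4pr^2}{(1-r)(1+r^2)}.$$
Hence $\alpha\Gamma\le0.82\,\tau\chi\,(\rho-\tau^2)\le\rho-\tau^2$.

*Condition (B).* We have $\alpha(1+\theta\tau\chi)\le\tau\chi\,\alpha(1+\theta)\le\tau$.

*Condition (C).* We have $\alpha\chi\le(1-r)/2$ and $\rho-q^2=\rho-q+pq\ge2pq/(1+r)$. Therefore
$$\frac{(\alpha\chi p)^2}{\delta(\rho-q^2)}\le\frac{1-r^2}8.$$
The left side of (C) is at most $(0.82+0.125)\tau$, and its right side is $\tau$.

So (19) holds, with
$$\rho\le\exp(-p(r+t))=\exp\Big(-\frac{2}{n/b+1/(\gamma\mu)}\Big).$$

It remains to bound $V^0$. Since $F$ is convex and $1$-smooth and $Y^0=\nabla F(x^0)$, we have $\langle x^0,z^0\rangle\ge0$, $T^0\le\frac12\|x^0\|^2$ and $\|z^1\|\le\|x^0\|/p$. Also $\eta^0=-z^1/p$, $\alpha\theta\le1$ and $\delta/(1+\delta)\le p$. It follows that
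$$V^0\le(1+\delta)(1+p^{-1}+p^{-3})\|x^0\|^2.$$
Thus $\|x^0\|^2+V^0/\zeta\le121p^{-3}\|x^0\|^2$. ∎

## B. Proofs of the Lower Bounds

### B.1 Proof of Lemma 4

Use the notation of Section 3 with $m=\gamma\lambda$, so that $\Phi=0$ and $R=0$. Let $\rho_0<1$ be the limit superior in the statement. Since $\mathbb Ex^k=\tau^kx^0$, Jensen's inequality gives
$$\rho_0\ge(1-\gamma\lambda)^2. \tag{20}$$
This bound also holds for $d=1$ and for $b=n$.

Here $\Delta_i=dm\,u_iu_i^\top(x-\phi_i)$, so $\frac1n\sum_i\|\Delta_i\|^2=2dmD$. Each $\Delta_i$ is a multiple of $u_i$, and the matrix with columns $u_i$ has squared operator norm $n/d$. Hence $\|\bar\Delta\|^2\le\frac1{dn}\sum_i\|\Delta_i\|^2$. By (6),
$$\nu\ge2a_dD,\qquad a_d:=\beta(d-1)m=c_d\,r.$$

We claim that $a_d\Gamma\le\rho-\tau^2$ for every $\rho\in(\max\{\rho_0,q\},1)$. If not, choose $\alpha\in(0,a_d)$ with $\alpha\Gamma=\rho-\tau^2$. Then (7) becomes
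$$\mathbb E_BW^+=\rho W+\nu-2\alpha D\ge\rho W.$$
Along the continuation it reads $W_{j+1}=\rho W_j-2\alpha D_j$. By Lemma 5, every state of SAGA thus satisfies $W\ge2\alpha D/\rho$.

After the first iteration, all $\phi_i$ equal $x^0$ and $x^1=\tau x^0$. So $D^1=\frac m2\|x^1-x^0\|^2>0$. Hence $W^1>0$ and $\mathbb EW^k\ge\rho^{k-1}W^1$.

On the other hand, take $\rho_1\in(\max\{\rho_0,q\},\rho)$. We have $\mathbb E\|x^k\|^2=O(\rho_1^k)$, together with
$$\|z^+\|^2\le q\|z\|^2+p\|x\|^2,\qquad\mathbb E_BT^+=qT+\tfrac{pm}2\|x\|^2.$$
These give $\mathbb EW^k=O(\rho_1^k)$, a contradiction. The claim follows.

Since $\Gamma\to\infty$ as $\rho\downarrow q$, the claim forces $\rho_0>q$. Hence $s<1$, and we may take $\rho=1-ps$. Dividing $a_d\Gamma\le\rho-\tau^2$ by $p$ gives (10). Its right side is positive by (20). ∎

### B.2 Proof of Theorem 2

Apply (20) to $\mathcal Q(\mu,1)$ and $\mathcal Q(L,1)$. This gives $\rho^*\ge\big(\frac{L-\mu}{L+\mu}\big)^2$, and the first bound follows from $\log(1+v)\le v$.

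For the second bound, let $\rho=1-ps\in(\rho^*,1)$ and $\sigma=1-s$. In both cases below, Lemma 4 gives $\rho>q$, so
$$\frac b{\log(1/\rho)}\ge\frac{\rho b}{1-\rho}\ge\frac{qn}s.$$
It suffices to bound $n/s$ from below and let $\rho\downarrow\rho^*$.

**Case $\kappa\le n$.** Use $\mathcal Q(\mu,d)$ with $d=\lfloor\kappa\rfloor$. Let $G$ be the square bracket in (10), and let $N=\sigma rG-s(2r-s-pr^2)$. Expanding gives two expressions:
$$N=(r-s)^2+\sigma r^2+pr^2s+\frac{2\sigma r(r-s)}{\sigma+qr}=(2r-s)^2-qr^2s+\frac{2qr^2(s-r)}{\sigma+qr}.$$
If $r\ge s$, the first shows $N\ge0$.

Otherwise put $t=s-r>0$ and $v=2r-s>0$. Since $\sigma+qr\le1-t$ and $1/(1-t)\ge1+t$, the second gives
$$N\ge q\big[v(v-r^2)+2r^2t^2\big].$$
This is nonnegative if $v\ge r^2$. If $v<r^2$, then $r^2-t^2=vs\le v$ gives $v(r^2-v)\le r^2t^2$. So $N\ge0$ in every case.

Combining $N\ge0$ with (10) yields $c_ds\le\sigma$. Thus $n/s\ge n(1+c_d)\ge q(n+\kappa-2)$.

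**Case $\kappa>n$.** Use $\mathcal Q(L_{\max}/n,n)$, for which $c_d=q$ and $r=\gamma L_{\max}/b$. Put $X=qr$, $Z=X/\sigma$ and $v=s/r\in(0,2)$. Drop the term $-pr^2$ from (10) and divide by $r$. This gives
$$X\le(1-Z)\Big(1+\frac{1-v}{1+Z}\Big). \tag{21}$$
In particular $Z<1$.

Let $\varphi=(\sqrt5-1)/2$. We claim that $X(1+v/2)\le\varphi$. Otherwise
$$\frac1Z\le\frac1X-v<\frac{1-(\varphi-\frac12)v}\varphi,$$
and so $Z>\varphi+(1-\frac32\varphi)v$, using $\varphi^2=1-\varphi$.

* If $v\le1$, then (21) and $\frac{1-Z}{1+Z}\le\frac{1-\varphi}{1+\varphi}=2\varphi-1$ give $X<\varphi(1-v/2)$.
* If $v\ge1$, then (21) gives $X\le1-Z<\varphi/2$.

Both contradict $X(1+v/2)>\varphi$. We have shown $q(r+s/2)\le\varphi$.

Finally, (20) for $\mathcal Q(\mu,1)$ gives $ps\le2\gamma\mu$, that is, $r\ge s\kappa/(2n)$. Hence $n/s\ge q(n+\kappa)/(2\varphi)$, and $1/(2\varphi)=(1+\sqrt5)/4$. ∎

## C. Proof of the Exact Limit

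### C.1 The feasible set

Let $0<s<1$ and $s/2\le r\le s$. Write $t=s-r$ and $\sigma=1-s$, and let $H(r,s)$ be the square bracket in (11). Multiplying through by $\sigma(1-t)$ verifies that
$$H(r,s)=(2r-s)\Big(1+\frac1{\sigma(1-t)}\Big)+\frac{st^2}{\sigma(1-t)}. \tag{22}$$
This has two consequences.

1. Constraint (11) implies $2r>s$ and $cr(1+1/\sigma)\le1$. So (12) is redundant when $\omega=0$.
2. We have $H(ur,us)\le uH(r,s)$ for $0<u<1$. So multiplying a feasible pair by $u$ makes both (11) and (12) strict.

Small pairs with $r=s$ are feasible, and (12) keeps $s$ away from $1$. By compactness, $s^*$ is attained and $s^*<1$.

### C.2 Proof of Theorem 3

**Upper bound.** Multiply a feasible pair with second coordinate $s^*$ by $u<1$, and call the result $(r,s)$. Fix $\alpha>cr$ so close to $cr$ that
$$\alpha H(r,s)<2r-s,\qquad\omega r+\alpha(1+1/\sigma)<2.$$
By (22), we then also have $\alpha\big(1+\frac1{\sigma(1-t)}\big)<1$. Fix $\delta>0$ with $(1+\delta)cr<\alpha$.

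Take $\gamma=rp/\mu$ and $\rho=1-ps$. Along the sequence,
$$a\to cr,\qquad\theta=\frac1\sigma,\qquad\chi\to\frac1{1-t},\qquad\frac\Gamma p\to H(r,s),\qquad M\to\max\{1,\omega r\}.$$
Also $(\rho-\tau^2)/p\to2r-s>0$, and $q<\rho\le\tau$. So (A) and (B) eventually hold.

Since $\rho-q^2=p(2-s-p)$, the last two terms on the left of (C) are $O(p)$. Moreover $\alpha(1+1/\sigma)<2-\max\{1,\omega r\}$. So (C) eventually holds as well.

Lemma 3 now gives $\rho^*(b,\gamma)\le1-ps$. The total complexity is at most $n/s=n/(us^*)$. Letting $u\uparrow1$ gives $\limsup K^*(b)/n\le1/s^*$.

**Lower bound.** Suppose that $\liminf K^*(b)/n<1/s$ for some $s\in(s^*,1)$. Since $p\to0$, along a subsequence there are step sizes with $\rho^*(b,\gamma)<1-ps$. Put $r_n=\gamma\mu/p$.

Apply Lemma 4 to $\mathcal Q(\mu,d)$ with $d=\min\{n,\lfloor\kappa\rfloor\}$. Because $c\le1$, we have $c_d\to c$. The lemma gives $r_n>s/2$, and (10) gives $r_n\le\max\{s,2/c_d\}$. Pass to a subsequence with $r_n\to r\ge s/2$. The limit of (10) is (11).

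If $\omega>0$, then $L/\mu\sim\omega/p\to\infty$ and $L_{\max}/L\sim cb/\omega\to\infty$. Apply Lemma 4 to $\mathcal Q(L,d')$ with $d'=\lfloor L_{\max}/L\rfloor$. Its rescaled step size $r'=r_nL/\mu$ satisfies
$$r'\to\infty,\qquad c_{d'}r'\to cr,\qquad pr'\to\omega r.$$
Dividing (10) by $r'$ and passing to the limit gives (12).

If $r>s$, then (11) gives $cr^2(1+1/\sigma)\le2r-s\le r^2/s$. This says that $(s,s)$ satisfies (11). Decreasing $r$ preserves (12), so we may assume $r\le s$. If $\omega=0$, then (12) follows from (11) by Appendix C.1.

Thus $(r,s)$ is feasible, which contradicts $s>s^*$. ∎

### C.3 Proof of Corollary 1

Take any sequence of mini-batch sizes, and a subsequence on which $bL/(n\mu)\to\omega\in[0,\infty]$. If $\omega=\infty$, the first bound of Theorem 2 gives $K^*(b)/n\to\infty$. Otherwise $b/n\to0$, and $b\to\infty$ when $\omega>0$. So Theorem 3 applies, and the limit is $1/s^*(c,\omega)\ge1/s_0$. The choice $b=1$ has $\omega=0$ and attains $1/s_0$.

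At $s=s_0$, constraint (12) reads $\omega\le2/r-c\big(1+\frac1{1-s_0}\big)$. Among the admissible $r$, the right side is largest at $r_0$. Hence $s^*(c,\omega)=s_0$ exactly when $\omega\le\omega_0$.

Finally, the first consequence in Appendix C.1 gives $\omega_0\ge1/r_0\ge1/s_0$. Theorem 2 with $b=1$ and $\kappa=cn$, combined with Theorem 3, gives $1/s_0\ge1+c$. ∎
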